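\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\g}{\mathfrak g}\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\D}{\mathbb D}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cE}{\mathcal E}\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cU}{\mathcal U}\newcommand{\cL}{\mathcal L}
\newcommand{\w}{\omega}\newcommand{\we}{\wedge}\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}\newcommand{\ab}{\bar\alpha}
\newcommand{\sn}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\ad}{ad}
\newcommand{\nbf}[1]{\bigbreak\noindent\textbf{#1.}}
\newcommand{\nit}[1]{\smallbreak\noindent\textit{#1.}}
\newcommand{\cs}[1]{\smallbreak\noindent(#1)}
\newcommand{\qed}{\hfill$\square$\medbreak}

\begin{document}
\title{\bf The Gray--Hervella Types\\ of Six Dimensional Nilmanifolds}
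\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\nit{Abstract} The sixteen classes of invariant almost Hermitian structures on the Iwasawa manifold are computed for every invariant metric. For each of the 34 nilpotent Lie algebras of dimension 6, we then decide exactly which combinations of the four Gray--Hervella components occur.

\nit{AMS classification} 53C15; 53C30, 17B30.

\subsection*{Introduction}

The intrinsic torsion of an almost Hermitian 6--manifold has four components $W_1,\dots,W_4$ \cite{GH}. We call the set of indices $i$ with $W_i\ne0$ the \textit{type} of the structure. Thus a K\"ahler structure has type $\emptyset$, and a Hermitian one has type contained in 34. On an oriented 6--dimensional Lie algebra with an inner product, the compatible almost complex structures form a space $\cZ\cong\mathbb{CP}^3$. The \textit{class} $\cZ_S$ consists of those whose type is contained in $S$.

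Abbena, Garbiero and Salamon \cite{AGS} found all the classes for the standard metric on the Iwasawa manifold. They gave partial answers for one metric on each of two further nilmanifolds, and asked whether certain classes on the last of these stay empty when the metric changes. The invariant metrics on the Iwasawa manifold were later classified by Di Scala \cite{DS}. Its complex structures were studied in \cite{KS}, and Reggiani and Vittone \cite{RV} found $\cZ_{34}$ for each metric. In \S2 we obtain all sixteen classes for every invariant metric. The faces of the tetrahedron that appear in \cite{AGS} turn out to be degenerate quadrics.

Our second aim is to let the Lie algebra vary as well. Several types have been studied one at a time. Complex and symplectic structures are listed in \cite{S}, and balanced and locally conformal K\"ahler ones in \cite{U}. Locally conformal symplectic structures are treated in \cite{BM}, and the coupled $SU(3)$--structures of \cite{FR} account for type 12. The structures of Chiossi and Swann \cite{CS} have $W_2=W_4=0$. As far as we know, the larger classes $\cZ_{134}$, $\cZ_{124}$ and $\cZ_{23}$ have not been determined. The first consists of the structures that have a Hermitian connection with skew torsion \cite{FI}.

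We show in \S3 that exactly eight algebras carry a non--integrable structure with $W_2=0$; in doing so we remove one algebra from the list in \cite{CS}. In \S4 we show that exactly five carry one with $W_3=0\ne W_1$. The types containing 23 are handled in \S5 by fixing the 2--form and moving $J$. Here there are three exceptional algebras, on which type 23 is impossible. The complete table of sixteen types is Theorem~4 in \S6, and it answers the question from \cite{AGS}. All structures in this paper are invariant.

\subsection*{1.~Criteria for the four components}

Throughout, $\g$ is a real nilpotent Lie algebra of dimension 6, with Betti numbers $b_i$. We write $e^{ij}$, or just $ij$, for $e^i\we e^j$, and $(e_i)$ for the basis dual to $(e^i)$. Up to isomorphism $\g$ is one of the following algebras $\n_k$, each described by $(de^1,\dots,de^6)$ \cite{S}.
{\footnotesize\[\begin{array}{rl@{\quad}rl@{\quad}rl}
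1&(0,0,12,13,14{+}23,34{+}52)&13&(0,0,0,12,14,15)&25&(0,0,0,0,12,15{+}34)\\
2&(0,0,12,13,14,34{+}52)&14&(0,0,0,12,13,14{+}35)&26&(0,0,0,0,12,15)\\
3&(0,0,12,13,14,15)&15&(0,0,0,12,23,14{+}35)&27&(0,0,0,0,12,14{+}25)\\
4&(0,0,12,13,14{+}23,24{+}15)&16&(0,0,0,12,23,14{-}35)&28&(0,0,0,0,13{+}42,14{+}23)\\
5&(0,0,12,13,14,23{+}15)&17&(0,0,0,12,14,24)&29&(0,0,0,0,12,14{+}23)\\
6&(0,0,12,13,23,14)&18&(0,0,0,12,13{+}42,14{+}23)&30&(0,0,0,0,12,34)\\
7&(0,0,12,13,23,14{-}25)&19&(0,0,0,12,14,13{+}42)&31&(0,0,0,0,12,13)\\
8&(0,0,12,13,23,14{+}25)&20&(0,0,0,12,13{+}14,24)&32&(0,0,0,0,0,12{+}34)\\
9&(0,0,0,12,14{-}23,15{+}34)&21&(0,0,0,12,13,14{+}23)&33&(0,0,0,0,0,12)\\
10&(0,0,0,12,14,15{+}23)&22&(0,0,0,12,13,24)&34&(0,0,0,0,0,0)\\
11&(0,0,0,12,14,15{+}23{+}24)&23&(0,0,0,12,13,14)\\
12&(0,0,0,12,14,15{+}24)&24&(0,0,0,12,13,23)
\end{array}\]}%
The Iwasawa manifold corresponds to $\n_{28}$. We shall use the following known facts.

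\cs{A} $\n_k$ has a symplectic form unless $k=1,2,14,15,16,17,25,32$. It has a complex structure precisely for $k=8$, $16$--$24$, $27$--$34$. One has $b_2\le2b_1$ unless $k=24,31,33,34$. See the table in \cite{S}.

\cs{B} Only $\n_{34}$ has a K\"ahler structure \cite{BG}. Among the other algebras, type 3 occurs precisely for $k=16$, $28$--$32$, and type 4 precisely for $k=32$ \cite{U}.

\cs{C} Structures with $W_3=W_4=0\ne W_1$ exist precisely for $k=9,28$ \cite{FR}.

\medbreak
Let $(g,J)$ be an almost Hermitian structure on $\g$, with $\w(X,Y)=g(JX,Y)$. Let $E\subset\g_\C$ be the space of $(1,0)$--vectors. We extend $g$ complex--bilinearly to forms. There is a unique decomposition
\[d\w=\psi+\theta\we\w,\qquad \psi\we\w=0,\]
and the forms $\psi,\theta$ depend only on $\w$. Fix a non--zero $(3,0)$--form $\Psi$ and trivialize $\La^6$. On $\La^{1,0}$ we then have two sesquilinear forms
\[h(\al,\beta)=g(\al,\bar\beta),\qquad H(\al,\beta)=d\al\we\bar\beta\we\Psi .\]
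The form $H$ is the Nijenhuis tensor, so $J$ is integrable if and only if $H=0$. The criteria of \cite{GH} and \cite[Lemmas 1--4]{AGS} can be stated as follows.

\nbf{Lemma 1} (i) $W_1=0\iff\psi|_E=0\iff\mathrm{tr}_hH=0$.

\noindent(ii) $W_2=0\iff\w([X,Y],Y)=0$ for all $X,Y\in E\iff H=\lambda h$ for some $\lambda\in\C$.

\noindent(iii) $W_3=0\iff\psi$ has bidegree $(3,0)+(0,3)$.

\noindent(iv) $W_4=0\iff\theta=0\iff g(\w,d\g^*)=0\iff$ the bivector $\w^{-1}$ annihilates $d\g^*$.

\nbf{Lemma 2} If $b_1\ge4$ and $W_2=0$, then $W_1=0$.

\nit{Proof} The space of closed 1--forms contains a $J$--invariant plane, so there is a closed $(1,0)$--form $\al\ne0$. As $H(\al,\al)=0$, we get $\lambda=0$.\qed

Suppose that $\psi\ne0$ has bidegree $(3,0)+(0,3)$, and let $X\ne0$. Then $\iota_X\psi$ has kernel $\sn{X,JX}$. On the 4--plane $\sn{X,JX}^\perp$ it is self--dual and orthogonal to $\w$.

\nbf{Lemma 3} Suppose that $W_3=0$. Let $Z\ne0$ be central, and put $f=\iota_Z\w$. If $W_1\ne0$ then $f\we df\we df\ne0$. If $df=0$ then $\psi=0$ and $\theta\we f=0$.

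\nit{Proof} Since $Z$ is central,
\[-df=\iota_Zd\w=\iota_Z\psi+\theta(Z)\w-\theta\we f.\]
On $\sn{Z,JZ}^\perp$ the form $f$ vanishes, and the first two terms on the right are self--dual and mutually orthogonal. Their sum is therefore non--degenerate there, unless $\psi=0$ and $\theta(Z)=0$. Both assertions follow.\qed

\subsection*{2.~Arbitrary metrics on the Iwasawa manifold}

Let $g$ be any inner product on $\g=\n_{28}$, and let $\D=\ker d\subset\g^*$. The plane $d\g^*$ lies in $\La^2\D$. We orient $\D$ so that its non--zero elements have positive square. The projections of this plane to $\La^2_\pm\D$ have dimension at most 2, and $SO(4)$ acts on $\La^2_+\oplus\La^2_-$ as $SO(3)\times SO(3)$. Hence $\D$ has an oriented orthonormal basis $e^1,\dots,e^4$ for which $d\g^*$ is orthogonal to $e^{12}\pm e^{34}$. In this section only, $(e^i)$ denotes this basis, completed by $e^5,e^6$ to an oriented orthonormal basis of $\g^*$.

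Setting $\al^j=e^{2j-1}+ie^{2j}$, we have
\begin{equation}\label{Th}
\Theta:=d\al^3=A\,\al^1\we\al^2+B\,\ab^1\we\ab^2+C\,\al^1\we\ab^2+D\,\ab^1\we\al^2 .
\end{equation}
The first two terms are self--dual and the last two are anti--self--dual. The only constraint on the constants is that $\re(c\Theta)$ have positive square for all $c\in\C^*$, that is,
\[|cA+\bar c\bar B|>|cC+\bar c\bar D|.\]
In particular $|A|\ne|B|$. The standard metric has $(A,B,C,D)=(1,0,0,0)$.

As in \cite[\S1]{AGS}, we identify $\g^*_\C$ with $\La^2\C^4$, so that $u=[u_0,u_1,u_2,u_3]\in\cZ$ has $\La^{1,0}=u\we\C^4$. This space is spanned by
\begin{equation}\label{be}\begin{array}{ll}
\beta^0=u_1\al^1+u_2\al^2+u_3\al^3,\quad&\beta^1=u_0\al^1+u_3\ab^2-u_2\ab^3,\\[2pt]
\beta^2=u_0\al^2+u_1\ab^3-u_3\ab^1,&\beta^3=u_0\al^3+u_2\ab^1-u_1\ab^2 .
\end{array}\end{equation}
If $|u|=1$ then $\w=\frac i2\sum_j\beta^j\we\bar\beta^j$, since the formula is $SU(4)$--equivariant and holds at $[1,0,0,0]$. The structures that preserve $\D$ form the two lines
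\[\cE_{03}=\{u_1=u_2=0\},\qquad\cE_{12}=\{u_0=u_3=0\}.\]

We also need three numerical invariants of $g$. Choose a non--zero $\gamma\in\D^\perp_\C$ with $d\gamma$ decomposable. It is unique up to scaling and conjugation. The support $F\subset\D_\C$ of $d\gamma$ is a plane with $F\oplus\bar F=\D_\C$. By Takagi's factorization, $F$ has a basis $\zeta^1,\zeta^2$ with
\[g(\zeta^j,\bar\zeta^k)=\delta_{jk},\qquad g(\zeta^j,\zeta^k)=\mu_j\delta_{jk},\qquad\mu_1\ge\mu_2\ge0 .\]
Put $\mu_3=|g(\gamma,\gamma)|/g(\gamma,\bar\gamma)$.

\nbf{Theorem 1} For any invariant metric on the Iwasawa manifold,
\[\begin{array}{rcl}
\cZ_{234}&=&\{Bu_0^2+\bar Cu_1^2+\bar Du_2^2+Au_3^2=0\},\\[2pt]
\cZ_{134}&=&\cZ_{234}\cap(\cE_{03}\cup\cE_{12}),\\[2pt]
\cZ_{124}&=&\cS\sqcup\cQ,\\[2pt]
\cZ_{123}&=&\{Au_3\bar u_0-Bu_0\bar u_3+Cu_2\bar u_1-Du_1\bar u_2=0\}.
\end{array}\]
The set $\cQ$ is empty unless $C=D=0$, when it equals $\{u\in\cE_{03}:\bar Au_0^2+\bar Bu_3^2=0\}$. The set $\cS$ of symplectic structures is homeomorphic to
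\[\{w\in\C^2:\ |w|=1,\ \mu_1w_1^2+\mu_2w_2^2=\mu_3\},\]
and is non--empty if and only if $\mu_3\le\mu_1$.

\medbreak
The other classes are intersections of these four. For the standard metric the $\mu_j$ vanish, and we recover \cite[Theorem 1]{AGS}: a plane, a point and a line, a 3--sphere and a point, and two planes. When $ABCD\ne0$, the class $\cZ_{234}$ is a smooth quadric and $\cZ_{134}$ consists of four points.

\nbf{Corollary 1} For every invariant metric, $\cZ_{134}=\cZ_{34}$, $\cZ_{13}=\cZ_3$, $\cZ_{24}=\cZ_2$ and $\cZ_{14}=\emptyset$. The further equalities $\cZ_{34}=\cZ_3$, $\cZ_{234}=\cZ_{23}$, $\cZ_{124}=\cZ_{12}$ of the standard metric all fail if $C=D=0\ne AB$. In that case there are structures of types 34 and 124.

\nbf{The class $\cZ_{234}$} On $E$, the form $d\w$ is a non--zero constant multiple of the 3--form $T=\sum e^i\we de^i$, since both are multiples of the cyclic sum of $g([X,Y],W)$. So $W_1=0$ if and only if $T^{0,3}=0$. Because $\g^*_\C/\La^{1,0}=\La^2(\C^4/u)$, the $(0,3)$--part of a fixed 3--form is a quadratic form in $u$. For $\ab^1\we\ab^2\we\ab^3$ it is a multiple of $u_0^2$. We may therefore compute with $u_0=1$. Modulo $\La^{1,0}$,
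\[\al^1\equiv u_2\ab^3-u_3\ab^2,\qquad\al^2\equiv u_3\ab^1-u_1\ab^3,\qquad\al^3\equiv u_1\ab^2-u_2\ab^1 .\]
Substituting in $2T=\ab^3\we\Theta+\al^3\we\bar\Theta$ gives
\[2T\equiv(B+Au_3^2+\bar Cu_1^2+\bar Du_2^2)\,\ab^1\we\ab^2\we\ab^3 .\]

\nbf{The class $\cZ_{134}$} By Lemma 2, this is the set of integrable structures. From (\ref{be}),
\[d\beta^0=u_3\Theta,\quad d\beta^1=-u_2\bar\Theta,\quad d\beta^2=u_1\bar\Theta,\quad d\beta^3=u_0\Theta .\]
Off the two lines, integrability would give $\Theta^{0,2}=\bar\Theta^{0,2}=0$. All exact 2--forms would be $J$--invariant, and so would their support $\D$, which is a contradiction. On the two lines, $\D_\C$ contains two closed $(1,0)$--forms. In an adapted unitary basis only the last diagonal entry of $H$ can be non--zero, so $H=0$ if and only if $W_1=0$.

\nbf{The class $\cZ_{124}$} Write $\w=ae^{56}+e^5\we x+e^6\we y+\w_\D$, with $x,y\in\D$ and $\w_\D\in\La^2\D$.

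\cs{i} Suppose that $a=0$. Then $x,y$ are orthonormal and closed. If $W_3=0$, Lemma 3 applied to $e_5$ and $e_6$ gives $\psi=0$ and $\theta\we x=\theta\we y=0$. Hence $d\w=0$.

To find these closed forms, rescale $\gamma$ and rotate $e^5,e^6$ so that $\gamma=pe^5+iqe^6$ with $p,q$ real, $p^2+q^2=1$ and $p^2-q^2=\mu_3$. Write $\w=\re(\gamma\we\xi)+\w_\D$ with $\xi\in\D_\C$. Then $d\w=\re(d\gamma\we\xi)$ vanishes if and only if $\xi\in F$. The forms $x=p\re\xi$ and $y=-q\im\xi$ are orthonormal if and only if
\[g(\xi,\bar\xi)=(pq)^{-2},\qquad g(\xi,\xi)=-\mu_3(pq)^{-2},\]
and the orientation then determines $\w_\D$. Setting $ipq\,\xi=w_1\zeta^1+w_2\zeta^2$ gives the stated model of $\cS$. On the unit sphere $|\mu_1w_1^2+\mu_2w_2^2|\le\mu_1$, and $w=(\cos t,i\sin t)$ realizes every value in $[0,\mu_1]$.

\cs{ii} Suppose that $a\ne0$. Then $\w=af^5\we f^6+\w'$, with $f^j\in e^j+\D$ and $\w'\in\La^2\D$ non--degenerate. Let $\sigma_j\in de^j+\R\w'$ satisfy $\sigma_j\we\w'=0$. We find
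\[\psi=a(\sigma_5\we f^6-\sigma_6\we f^5),\]
which is non--zero because $de^5,de^6$ are independent. Also $\psi(e_5,e_6,\cdot)=0$. If $W_3=0$, it follows that $\sn{e_5,e_6}$ is $J$--invariant, so $u$ lies on one of the two lines and $f^j=e^j$.

On $\cE_{03}$, the form $\psi$ has no $(2,1)$--part if and only if $\Theta^{2,0}=0$ and $\Theta$ has no primitive $(1,1)$--part. The primitive $(1,1)$--forms on $\D$ are the anti--self--dual ones, so the second condition says $C=D=0$. The first says $\bar\Theta^{0,2}=0$, that is, $\bar Au_0^2+\bar Bu_3^2=0$. On $\cE_{12}$ the roles of $\La^2_\pm$ are exchanged, and we would need $A=B=0$, which is impossible.

\nbf{The class $\cZ_{123}$} The condition is $g(\w,\Theta)=0$. In $\sum\beta^j\we\bar\beta^j$, the four monomials of (\ref{Th}) have coefficients
\[2u_0\bar u_3,\qquad-2u_3\bar u_0,\qquad2u_1\bar u_2,\qquad-2u_2\bar u_1 .\]
Each of them pairs only with its conjugate, always with the same value. This gives the last equation, and Theorem 1 is proved.

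\medbreak
For Corollary 1, note that $W_1\ne0$ on $\cQ$ by (ii), and that $\cS$ misses both lines. With Lemma 2, this gives the first sentence. Since $|A|\ne|B|$, the class $\cZ_{123}$ meets $\cE_{03}$ only where $u_0u_3=0$. So if $C=D=0\ne AB$, then $W_4\ne0$ on $\cQ$ and on $\cZ_{134}\cap\cE_{03}$. The points of these two sets have types 124 and 34 respectively.

The same proof applies to any metric on $\n_{29}$ or $\n_{30}$. It gives the same formulae for $\cZ_{234}$, $\cZ_{134}$ and $\cZ_{123}$. It also gives $\cZ_{124}=\cZ_2$, since $d\g^*$ then contains a non--zero decomposable form and lies in neither of $\La^2_\pm$. This replaces the inclusions in \cite[Theorem 2]{AGS} by equations.

\subsection*{3.~Skew Nijenhuis tensors}

\textbf{Theorem 2.} The algebra $\n_k$ has a structure with $W_2=0\ne W_1$ if and only if
\[k\in\{1,6,7,8,9,15,18,24\}.\]
Every such structure has $W_4=0$ if $k=6,7,8,15,24$, and has $W_4\ne0$ if $k=1,9,18$.

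\medbreak
The initial reduction is that of \cite{CS}, where $W_4=0$ is assumed; see also \cite{ST} for the algebras on which $H$ can be non--degenerate. Suppose that $H=\lambda h$ with $\lambda\ne0$. By Lemma 2, $k\le24$. The space $V=\sn{e^1,e^2,e^3}$ then satisfies $dV\subseteq\sn{e^{12}}$.

We claim that $V\cap JV=0$. Otherwise $V_\C$ contains a $(1,0)$--form $\al$ whose real part $x$ is a non--zero element of $\sn{e^1,e^2}$. Then $H(\al,\al)=2\,d\al\we x\we\Psi=0$, which is impossible.

Thus $V_\C$ is a complement to $\La^{1,0}$, and $\La^{1,0}$ has a unique basis of the form $e^j-z_j$ with $z_j\in V_\C$, $j=4,5,6$. The forms $v_j=\im z_j$ are a basis of $V$, and the $(1,0)$--part of $v_j$ is $\frac i2(e^j-z_j)$. We transfer $h$ and $H$ to $V$ by taking $(1,0)$--parts. Let $\rho_j\in\La^2V_\C$ be obtained from $d(e^j-z_j)$ by substituting $z_l$ for $e^l$, $l=4,5,6$. Computing modulo $\La^{1,0}$, and absorbing a constant into $\lambda$, we get
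\begin{equation}\label{H}
H(v_j,w)\,e^{123}=\rho_j\we w,\qquad w\in V .
\end{equation}
We write $H_{jl}=H(v_j,v_l)$. Conversely, any choice of the $z_j$ for which $(H_{jl})$ is a positive definite Hermitian matrix defines a structure with $W_2=0\ne W_1$.

On $V$, the forms $\re h(v,w)$ and $\im h(v,w)$ are non--zero multiples of $g(v,w)$ and $g(\w,v\we w)$. We shall use two consequences.

\cs{a} If $H(v,v)$ is real for some $v\ne0$, then $\lambda$ is real. In that case $\im H$ is skew on $V$, so it vanishes or has a 1--dimensional kernel. The kernel contains $v_j$ whenever $\rho_j$ is real.

\cs{b} Suppose that $h$ is real on $V$. Then $\w$ is orthogonal to $\La^2V$. Since $e^j=\re z_j\pm Jv_j$, the number $g(\w,w\we e^j)$ is a fixed multiple of $H(v_j,w)$, for $w\in V$ and $j\ge4$.

\nbf{The case $b_1=3$} Here $\rho_4=e^{12}$, so $\lambda$ is real and $v_4\notin\sn{e^1,e^2}$.

\cs{1i} Let $k=10$--$13$, $17,19,20$. Then $\im\rho_5=e^1\we v_4$, and $\im H_{55}=0$ gives $e^1\in\sn{v_4,v_5}$. Both $\rho_4$ and $\rho_5$ are divisible by $e^1$. So $H(e^1,e^1)=0$, which is impossible.

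\cs{1ii} Let $k=14$--$16$ or $21$--$24$. Then $\rho_5$ is also real, so $h$ is real and $\im\rho_6=0$. For $k=21,22,23$, this makes $v_4$ a multiple of $e^1$ or $e^2$, which is impossible. For $k=14,15,16$, write $de^6=e^{14}+\epsilon e^{35}$. Then $e^1\we v_4+\epsilon e^3\we v_5=0$, and Cartan's lemma gives
\[v_4=ae^1+ce^3,\qquad\epsilon v_5=ce^1+be^3 .\]
For $k=14$ we get $H_{55}=0$, and for $k=16$ we get $H_{44}=c=-H_{55}$. Both contradict the definiteness of $h$.

For $k=15$, (b) shows that $g(\w,de^6)$ is a multiple of $H(v_4,e^1)+H(v_5,e^3)=0$. The other $de^j$ lie in $\La^2V$, as do all of them for $k=24$. So $W_4=0$ in these two cases.

\cs{1iii} Let $k=9,18$. Then $\im\rho_5$ is $e^1\we v_4$ or $v_4\we e^2$, and is non--zero. So $\im H$ has kernel $\sn{v_4}$, and $\im H(e^1,e^2)\ne0$. Hence $g(\w,de^4)\ne0$ and $W_4\ne0$.

\nbf{The case $b_1=2$} Write $v_j=p_je^1+q_je^2+r_je^3$. Let $a_j$ be the coefficient of $e^3$ in $z_j$, so that $dz_j=a_je^{12}$ and $\im a_j=r_j$.

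\cs{2i} Let $k=6,7,8$, with $de^6=e^{14}+\epsilon e^{25}$. Then $\rho_4=e^{13}-a_4e^{12}$ and $\rho_5=e^{23}-a_5e^{12}$. For $v=xv_4+yv_5$ we have
\[\im H(v,v)=-(xr_4+yr_5)^2 .\]
This vanishes for some $v\ne0$. So $\lambda$ is real and it vanishes for all $v$, giving $r_4=r_5=0$. By (a), $h$ is real. By (b), $g(\w,de^6)$ is a multiple of $H(v_4,e^1)+\epsilon H(v_5,e^2)=0$. Hence $W_4=0$.

\medbreak
Now let $k\le5$, with $de^5=e^{14}+\delta e^{23}$. The automorphisms $\exp(t\ad e_1)$ change $a_4$ by arbitrary real amounts, so we may assume that $a_4=ir$ with $r=r_4$. Let $s$ be the coefficient of $e^2$ in $z_4$, and put $c=\re(s-a_5)$. Then
\[\rho_4=e^{13}-ire^{12},\qquad\rho_5=ire^{13}+\delta e^{23}+\big(c+i(q_4-r_5)\big)e^{12}.\]
From (\ref{H}) we get $H(v_4,e^1)=0$, $H(v_5,e^1)=\delta$ and
\[\begin{array}{ll}
H_{44}=-q_4-ir^2,&H_{45}=-q_5-irr_5,\\[2pt]
H_{54}=\delta p_4+cr-irr_5,\qquad&H_{55}=\delta p_5+cr_5+i\big((q_4-r_5)r_5-rq_5\big).
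\end{array}\]
As for $\rho_6$,
\[\begin{array}{ll}
H(v_6,e^1)=-(s+a_5)&\text{for }k=1,2,\\[2pt]
\im\rho_6=e^1\we v_5+\delta e^2\we v_4-r_6e^{12}\qquad&\text{for }k=3,4,5.
\end{array}\]
When $k=2$ we have $\delta=0$, so $H(e^1,e^1)$ is a real multiple of $s+a_5$. Thus $s+a_5$ is a non--zero real multiple of $\lambda$ in that case.

\cs{2ii} Suppose that $r=0$. Then $\lambda$ is real and $q_4\ne0$, and $\im H_{55}=0$ gives $r_5\in\{0,q_4\}$. So $\im(s+a_5)=q_4+r_5\ne0$, which excludes $k=2$.

For $k=3,4,5$ we have $-r_5q_4=\im H_{64}=-\im H_{46}=0$. Hence $r_5=0$. Now $v_4,v_5\in\sn{e^1,e^2}$ and $r_6\ne0$. But then $\im H_{65}=0$ while $\im H_{56}=q_4r_6\ne0$, a contradiction.

\cs{2iii} Suppose that $r\ne0$, so that $\lambda$ is not real. The numbers $H_{45}$ and $H_{54}$ have equal moduli and equal imaginary parts. If they coincide, then $H_{45}$ is a real multiple of $H_{44}$, so $rv_5-r_5v_4$ is a non--zero multiple of $e^1$. This makes $H(e^1,e^1)$ real, which is impossible.

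Therefore $H_{54}=-\bar H_{45}$ and $q_5\ne0$. Since $H_{54}=(\lambda/\bar\lambda)\bar H_{45}$, the number $\lambda$ is imaginary. Hence $q_4=0$ and $H_{lj}=-\bar H_{jl}$ for all $j,l$.

For $k=3,4,5$, we have $\im H_{64}=q_5r-rr_6$ and $\im H_{46}=-rr_6$, and these should be equal. For $k=2$, we have $r_5=\im(s+a_5)\ne0$, so $\re H_{55}=0$ gives $c=0$. Then $q_5=\re H_{54}=0$. Both are contradictions.

\cs{2iv} Only $k=1$ is left. If $W_4=0$, then $\w$ is orthogonal to $e^{12}$ and $e^{13}$, so $h(\cdot,e^1)$ is real on $V$. Since $H(v_5,e^1)=1$, the number $\lambda$ is real. It follows that $r=0$ and that $s+a_5$ is real, contrary to (2ii).

\nbf{Existence} The following choices complete the proof of Theorem 2. The number $\epsilon$ is that of (2i), and $P(t,b)$ denotes the matrix $\left(\begin{smallmatrix}1&-it\\it&b\end{smallmatrix}\right)$.
\[\begin{array}{c|ccc|c}
k&z_4&z_5&z_6&(H_{jl})\\\hline
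1&-ie^2&ie^1&(i-2)e^3&1\oplus P(1,2)\\
6,7,8&-2ie^2&ie^1&(2+\epsilon)(1-i)e^3&\mathrm{diag}(2,1,(2+\epsilon)^2)\\
9&i(e^2+e^3)&-ie^1-2(e^2+e^3)&ie^2&1\oplus P(1,2)\\
15&(i-1)e^3&ie^1&ie^2&I\\
18&\frac i2e^3&-ie^2&ie^1&\frac12\oplus P(\frac12,1)\\
24&ie^3&-ie^2&ie^1&I
\end{array}\]

\nit{Remark} The list in \cite{CS} has $k=6,7,8,15,24$ and also $k=16$, which (1ii) excludes. The last entry is attributed there to the family
\[(0,\ \lambda e^{35},\ 0,\ -\lambda e^{15},\ 0,\ a_1(e^{14}-e^{23})+\lambda e^{13}).\]
Each member of this family is spanned by elements $X$ with $(\ad X)^2=0$, namely $e_1\pm e_3,e_2,e_4,e_5,e_6$. In $\n_{16}$, an element $X=\sum x_ie_i$ has $(\ad X)^2e_2=(x_1^2+x_3^2)e_6$. So $\n_{16}$ is not in the family.

\subsection*{4.~Structures with $W_3=0$}

\textbf{Theorem 3.} The algebra $\n_k$ has a structure with $W_3=0\ne W_1$ if and only if $k\in\{1,4,9,18,28\}$. Each of these five algebras has a structure of type 124. No $\n_k$ has a structure of type 1 or 14.

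\medbreak
The same five algebras arise in the study of exact $SL(3,\C)$--structures by Freibert and Salamon \cite{FS}. Here the form $\psi$ is not assumed to be closed.

\nbf{Necessity} Apply Lemma 3 to $Z=e_6$. It gives $f\in\sn{e^1,\dots,e^5}$ with $df\we df\ne0$. For every other $k$, the forms $de^3,de^4,de^5$ either are all divisible by $e^1$ or all lie in $\La^2\sn{e^1,e^2,e^3}$. So no such $f$ exists.

\nbf{Existence} Fix $\w$. The forms $\re\Psi$, with $\Psi\ne0$ of bidegree $(3,0)$ for some compatible $J$, make up an open set of primitive 3--forms, and $J$ depends continuously on $\re\Psi$ \cite{Hi}. Hence a structure of type 124 survives any small change of the Lie bracket, after a small change of $J$. By Corollary 1, there is such a structure on $\n_{28}$. It suffices to show that each of the other four algebras has bases in which the bracket tends to that of $\n_{28}$.

Replace $e^5$ by $f^5=e^5-e^1$, $e^5+e^3$, $e^5+e^2$, $e^5$ for $k=1,4,9,18$ respectively. Modulo terms containing $f^5$, the pair $(df^5,de^6)$ is then
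\[(14{+}23,\,12{+}34),\quad(14{+}23{+}12,\,24{-}13),\quad(14{-}23,\,34{-}12),\quad(13{+}42,\,14{+}23).\]
In each pair the two forms have zero product and equal non--zero squares. Now pass to the basis $te^1,\dots,te^4,t^2f^5,t^2e^6$ and let $t\to\infty$. In the limit the first four forms are closed, and the differentials of the last two are the displayed pair. The limit algebra is therefore $\n_{28}$.

\nbf{Types 1 and 14} Suppose that $W_2=W_3=0\ne W_1$. We show that $\theta=0$; this is a special case of results in \cite{Bu,CI}. Write $\psi=\re\Psi$. Since $\al\we\Psi=0$ for $\al\in\La^{1,0}$, the form $H(\al,\beta)$ equals $\al\we\bar\beta\we d\Psi$ up to sign. Hence
\[d\Psi=\eta\we\Psi+c\,\w^2\]
for a real 1--form $\eta$ and some $c\in\C$. Differentiating $\w\we\Psi=0$ gives $\frac12\bar\Psi\we\Psi+c\,\w^3=0$. So $c$ is imaginary and non--zero, and $d\psi=\eta\we\psi$. Next,
\[0=d^2\Psi=d\eta\we\Psi+c(2\theta-\eta)\we\w^2 .\]
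The real part shows that $d\eta$ has bidegree $(1,1)$, and then $\eta=2\theta$. Finally,
\[0=d^2\w=d\theta\we\w+\theta\we\psi .\]
These two terms have different bidegrees, so $\theta=0$.

Theorem 2 now gives $k\in\{6,7,8,15,24\}$, contrary to the necessity proved above. This proves Theorem 3.

\subsection*{5.~Moving $J$ with the 2--form fixed}

Let $\g$ be non--abelian, and fix a non--degenerate 2--form $\w$. The map $J\mapsto E$ identifies the compatible almost complex structures with an open subset $\cU$ of the Grassmannian $\cL$ of Lagrangian subspaces of $\g_\C$. Restriction to $E$ turns $\psi$ into a holomorphic section of a line bundle on $\cL$. This section is identically zero only if $\psi=0$. We call $\w$ \textit{admissible} if the section has a zero in $\cU$, that is, if $W_1=0$ for some compatible $J$.

Two observations will be useful. First, if $\psi\ne0$ has a zero in $\cU$, then by Hurwitz's theorem the same is true for all nearby pairs $(\w,\psi)$ with $\psi$ primitive. Second, a non--zero decomposable primitive real 3--form has no zero in $\cU$. Indeed, its kernel is a real Lagrangian subspace, whose complexification is transverse to every $E\in\cU$.

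\nbf{Proposition 1} If $\w$ is admissible, some compatible $J$ has $W_1=0\ne W_2$. If moreover $\psi\ne0$, then this $J$ has $W_3\ne0$, and some other compatible $J$ has $W_1,W_2,W_3$ all non--zero.

\nit{Proof} Let $\mathcal Y$ be an irreducible component of the zero set of $\psi$ in $\cL$ that meets $\cU$. It is a hypersurface or the whole of $\cL$. Suppose that $W_2=0$ throughout $\mathcal Y\cap\cU$. Then $\w([X,Y],Y)=0$ for all $X,Y\in E$ and all $E\in\mathcal Y$.

The Lagrangian subspaces containing a given isotropic plane form a projective line in $\cL$. This line meets $\mathcal Y$, because $\mathrm{Pic}\,\cL=\mathbb Z$. Hence $\w([X,Y],Y)=0$ whenever $\w(X,Y)=0$. Let $Z\ne0$ be central. If $\w(Z,Y)\ne0$, we can arrange that $\w(X,Y)=0$ by adding to $X$ a multiple of $Z$. By continuity, $\w([X,Y],Y)=0$ for all $X,Y$.

Thus $\tau(X,Y,W)=\w([X,Y],W)$ is a non--zero 3--form, and $d\w=-3\tau$. Each $\ad X$ is self--adjoint for $\w$. So $\ad[X,Y]$ is both self--adjoint and skew--adjoint, and $[\g,\g]$ is central. Now $\ker\tau$ is the centre, and is also the $\w$--orthogonal space of $[\g,\g]$. It therefore has dimension at least 3. Hence $\tau$ is decomposable with Lagrangian kernel $[\g,\g]$, and $\w$ is not admissible. This contradiction proves the first assertion.

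If $\psi\ne0$ and $W_1=0$, then $W_3\ne0$ by Lemma 1. Nearby points of $\cU$ outside the zero set of $\psi$ give the last assertion.\qed

\nbf{Proposition 2} Let $\g=\n_k$ be non--abelian.

\noindent(i) There is an admissible $\w$ with $\psi\ne0$ and $\theta\ne0$.

\noindent(ii) There is an admissible $\w$ with $\psi\ne0$ and $\theta=0$ if and only if $k\ne17,24,33$.

\nit{Proof of (i)} On $\n_{33}$, take $\w=e^{12}+e^{34}+e^{56}$. Then $\theta=-\frac12e^5$ and $\psi=-\frac12e^5\we(e^{12}-e^{34})$, which has no $(3,0)$--part for the standard $J$. In general, choose $X,Y\in\g$ with $[X,Y]\ne0$, and extend $X,Y,[X,Y]$ to a basis by $X_3,X_4,X_5$. In the basis
\[t^2X,\quad t^2Y,\quad t^3X_3,\quad t^3X_4,\quad t^3X_5,\quad-t^4[X,Y],\]
the bracket tends to that of $\n_{33}$ as $t\to0$. The first observation above applies.

\nit{Proof of (ii)} We first show that, for the three exceptions, $\theta=0$ forces $d\w$ to be decomposable. The second observation then excludes them. On $\n_{33}$, every exact 3--form is divisible by $e^{12}$. For $k=17,24$ we have $d\g^*=\La^2N$, with $N=\sn{e^1,e^2,e^4}$ or $\sn{e^1,e^2,e^3}$. If $\theta=0$, then $N$ is isotropic for $\w^{-1}$, so $\w\in N\we\g^*$. Hence
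\[d\w\in dN\we\g^*+\La^3N\subseteq e^{12}\we\g^* .\]

Next, suppose that $\g$ has a symplectic form $\w_0$ and that $b_2\le2b_1$. Let $K\subset\La^2\g$ be the annihilator of $d\g^*$. It has dimension $9+b_1$ and contains $\w_0^{-1}$. For $\pi\in K$, the forms
\[\w_t=(\w_0^{-1}+t\pi)^{-1}=\w_0+t\w_1+O(t^2)\]
have $\theta=0$. The linear map $\pi\mapsto\w_1$ is injective, and the closed 2--forms have dimension $b_2+6-b_1$. So the forms $d\w_1$ fill out a space of dimension at least $3+2b_1-b_2\ge3$.

Fix a point $E$ of the domain $\cU$ of $\w_0$. Vanishing on $E$ amounts to two real linear conditions, so we can choose $\pi$ with $d\w_1\ne0$ and $d\w_1|_E=0$. As $d\w_t/t\to d\w_1$, the form $\w_t$ is admissible for small $t\ne0$, and has $\psi\ne0$.

By (A), this leaves $k=1,2,14,15,16,25,31,32$. For $k=16,31,32$, use a structure of type 3, given by (B). For the others, take the following forms.
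\[\begin{array}{c|l|l}
k&\w&d\w\\\hline
1,2&e^{16}+e^{24}+2e^{35}&e^1\we(e^{23}+3e^{25}+e^{34})\\
14&e^{16}+e^{23}+e^{45}&e^1\we(e^{25}-e^{34}-e^{35})\\
15&2e^{26}+e^{13}+e^{45}&-e^2\we(2e^{14}+2e^{35}+e^{15}+e^{34})\\
25&e^{26}-e^{13}+e^{45}&e^2\we(e^{14}-e^{15}-e^{34})
\end{array}\]
In each row $\w=\xi\we e^6+\w'$ and $d\w=\xi\we\beta$, where $\w',\beta$ involve only the other four basis elements. Moreover $\beta\we\w'=0$, and $\beta^2$ is a negative multiple of $\w'^2$. So $\theta=0$, and in a suitable basis $\w'=f^{12}+f^{34}$ and $\beta=c(f^{12}-f^{34})$. The product almost complex structure then has $W_1=0$.\qed

\subsection*{6.~Sixteen types on thirty--four algebras}

\textbf{Theorem 4.} The algebra $\n_k$ has an almost Hermitian structure of a given type if and only if $k$ appears in the corresponding row below.
\[\begin{array}{c|l}
\text{type}&k\\\hline
\emptyset&34\\
1,\ 14&\text{none}\\
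2&\text{all except }1,2,14,15,16,17,25,32,34\\
3&16,28,29,30,31,32\\
4&32\\
12&9,28\\
13&6,7,8,15,24\\
23&\text{all except }17,24,33,34\\
24&1,2,9,11,12,14,15,16,25,27,32\\
34&8,\ 16\text{--}24,\ 27\text{--}33\\
124&1,4,9,18,28\\
134&1,9,18\\
123,\ 234,\ 1234&\text{all except }34
\end{array}\]

\medbreak
Every structure on $\n_{34}$ is K\"ahler, so assume that $k\ne34$. Types $\emptyset,2,3,4$ are given by (A) and (B). Types 1, 14 and 124 are given by Theorem 3. As types 1 and 14 do not occur, (C) gives type 12, and Theorem 2 gives types 13 and 134. Propositions 1 and 2 give types 23, 234 and 1234. Three types remain.

\nbf{Type 123} Propositions 1 and 2 cover all cases except $k=17,24,33$. For these, make $(e^i)$ orthonormal and take respectively
\[\w=e^{15}+e^{26}+e^{34},\qquad e^{16}+e^{25}+e^{34},\qquad e^{14}+e^{25}+e^{36}.\]
Each has $\theta=0$ and $d\w=-e^{123}$. This 3--form is decomposable and primitive, so $W_1\ne0$ and $W_3\ne0$. For $k=17,33$, Theorem 2 gives $W_2\ne0$. For $k=24$, we have $(z_4,z_5,z_6)=(ie^3,ie^2,ie^1)$ in (\ref{H}). So $(H_{jl})=\mathrm{diag}(1,-1,1)$, and again $W_2\ne0$.

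\nbf{Type 24} By Proposition 1, this type occurs if and only if there is an $\w$ with $\psi=0\ne\theta$. Such forms were classified in \cite{BM}, and we recall the short argument. The form $\theta$ is closed, and the operator $d-\theta\we{}$ has zero cohomology on $\La\g^*$ \cite{Dix}. So $\w=d\eta-\theta\we\eta$ for some 1--form $\eta$, and $\w^3=-3\,\theta\we\eta\we(d\eta)^2$. Neither $\theta$ nor $d\eta$ involves $e^6$. We therefore need a closed $\theta$ and an exact 2--form $\sigma$ with $\theta\we\sigma^2\ne0$.

For the listed values of $k$, take $\eta=e^6$. Take $\theta=e^1$ for $k=1,2$; $\theta=e^2$ for $k=9,14,15,16,25$; $\theta=e^3$ for $k=11,12,27$; and $\theta=e^5$ for $k=32$. In the other cases $\sigma^2$ is divisible by every closed 1--form. Indeed, it is divisible by $e^{12}$ for $k=3$--$8$, and by $e^{123}$ for $k=10$. It is a multiple of $e^{1234}$ for $k=18$--$22$ and $28$--$30$. It is zero for the rest.

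\nbf{Type 34} By (A), only the listed values are possible. Let $J$ be integrable. If every compatible metric has $W_4=0$, then $[X,JX]=0$ for all $X$, by Lemma 1(iv). Polarizing and using integrability gives $[JX,Y]=J[X,Y]$. So $\g$ is the complex Heisenberg algebra $\n_{28}$, which has type 34 by Corollary 1.

Otherwise some compatible metric has type 4 or 34, and by (B) the type is 34 unless $k=32$. On $\n_{32}$, take the standard $J$ and $\w=e^{12}+2e^{34}+e^{56}$. This completes the proof of Theorem 4.

\medbreak
The algebra $\n_{25}$ is the 3--step example of \cite[\S6]{AGS}. It appears only under the types 23, 24, 123, 234 and 1234. This answers the question raised there.

\nbf{Corollary 2} On $\n_{25}$, the classes $\cZ_1$, $\cZ_2$, $\cZ_3$, $\cZ_4$, $\cZ_{12}$, $\cZ_{13}$, $\cZ_{14}$, $\cZ_{34}$, $\cZ_{134}$ are empty for every inner product.

\nbf{Corollary 3} The class $\cZ_{134}$ is non--empty for some inner product on exactly 23 algebras: the 18 with a complex structure, and $\n_1,\n_6,\n_7,\n_9,\n_{15}$. Each of $\cZ_{23}$, $\cZ_{24}$, $\cZ_{124}$ is non--empty for some inner product on every algebra but $\n_{17}$. On $\n_{17}$ all three are empty for every inner product.

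\medbreak
It was conjectured in \cite{AGS} that $\cZ_1$ and $\cZ_4$ are empty on every 6--dimensional nilmanifold that is not a torus. For invariant metrics, Theorem 4 shows that the larger class $\cZ_{14}$ is empty with one exception. The exception is $\n_{32}$, whose locally conformal K\"ahler structure was already known \cite{CFL}. Theorem 4 says nothing about non--invariant structures, and we do not know how far its rows grow when these are allowed.

\begin{thebibliography}{99}\small
\bibitem{AGS} E.~Abbena, S.~Garbiero, S.~Salamon, Almost Hermitian geometry on six dimensional nilmanifolds, arXiv:math/0007066.
\bibitem{BM} G.~Bazzoni, J.~C.~Marrero, On locally conformal symplectic manifolds of the first kind, arXiv:1510.04947.
\bibitem{BG} C.~Benson, C.~S.~Gordon, K\"ahler and symplectic structures on nilmanifolds, Topology 27 (1988).
\bibitem{Bu} J.-B.~Butruille, Espace de twisteurs d'une vari\'et\'e presque hermitienne de dimension 6, Ann.\ Inst.\ Fourier 57 (2007).
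\bibitem{CS} S.~G.~Chiossi, A.~Swann, $G_2$--structures with torsion from half--integrable nilmanifolds, arXiv:math/0404554.
\bibitem{CI} R.~Cleyton, S.~Ivanov, Conformal equivalence between certain geometries in dimension 6 and 7, Math.\ Res.\ Lett.\ 15 (2008).
\bibitem{CFL} L.~A.~Cordero, M.~Fern\'andez, M.~de Le\'on, Compact locally conformal K\"ahler nilmanifolds, Geom.\ Dedicata 21 (1986).
\bibitem{DS} A.~J.~Di Scala, Invariant metrics on the Iwasawa manifold, Q.~J.~Math.\ 64 (2013).
\bibitem{Dix} J.~Dixmier, Cohomologie des alg\`ebres de Lie nilpotentes, Acta Sci.\ Math.\ Szeged 16 (1955).
\bibitem{FR} A.~Fino, A.~Raffero, Einstein locally conformal calibrated $G_2$--structures, Math.~Z.\ 280 (2015); see also Proposition 4.5 of Coupled $SU(3)$--structures and supersymmetry, arXiv:1505.01655.
\bibitem{FS} M.~Freibert, S.~Salamon, Closed $G_2$--eigenforms and exact $G_2$--structures, arXiv:2101.10061.
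\bibitem{FI} T.~Friedrich, S.~Ivanov, Parallel spinors and connections with skew--symmetric torsion in string theory, Asian J.~Math.\ 6 (2002).
\bibitem{GH} A.~Gray, L.~M.~Hervella, The sixteen classes of almost Hermitian manifolds and their linear invariants, Ann.\ Mat.\ Pura Appl.\ 123 (1980).
\bibitem{Hi} N.~Hitchin, The geometry of three--forms in six dimensions, J.~Differential Geom.\ 55 (2000).
\bibitem{KS} G.~Ketsetzis, S.~Salamon, Complex structures on the Iwasawa manifold, arXiv:math/0112295.
\bibitem{RV} S.~Reggiani, F.~Vittone, The moduli space of left--invariant metrics of a class of six--dimensional nilpotent Lie groups, arXiv:2011.02854.
\bibitem{S} S.~Salamon, Complex structures on nilpotent Lie algebras, J.~Pure Appl.\ Algebra 157 (2001).
\bibitem{ST} L.~Sillari, A.~Tomassini, Rank of the Nijenhuis tensor on parallelizable almost complex manifolds, arXiv:2211.08340.
\bibitem{U} L.~Ugarte, Hermitian structures on six--dimensional nilmanifolds, Transform.\ Groups 12 (2007).
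\end{thebibliography}
\end{document}
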